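\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\numberwithin{equation}{section}

\title{An extremal unimodular $13$-neighbor in rank $37$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11H06; Secondary 11H56, 94B05}
\keywords{extremal unimodular lattice, Kneser neighbor, shadow,
$4$-frame, self-dual code}

\begin{document}

\begin{abstract}
We give a short proof of Kubischta's theorem on the existence of an
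extremal unimodular lattice of rank $37$. The lattice is defined by
congruences on three arithmetic progressions modulo $13$. One
elementary lemma then gives its minimum four, its shadow minimum
$13/4$, and its automorphism group $\AGL(1,13)\times C_6$. We also
verify by hand the $4$-frame that produces a Type~I self-dual
$\Z/4\Z$-code of length $37$ and minimum Euclidean weight $16$.
\end{abstract}

\maketitle

\section{Introduction}

How large can the minimum norm of a positive-definite integral
unimodular lattice of rank $n$ be? Rains and Sloane
\cite[Theorem~1]{RS} proved that it is at most $2\lfloor n/24\rfloor+2$
when $n\ne23$, and the lattices that reach this value are called
\emph{extremal}. In ranks $24$ to $47$ the bound is four, but it is not
always reached. Conway and Sloane \cite{CS98} ruled out rank $33$, and
Bachoc, Nebe and Venkov \cite{BNV} ruled out ranks $34$ and $35$.
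Rank $37$ was the last to be decided. Likewise, $37$ was the one length
below $48$ at which Harada \cite{Har} left open the best minimum
Euclidean weight of a Type~I self-dual $\Z/4\Z$-code.

Kubischta \cite{Kub} recently settled both problems with the following
theorem, of which we give a simpler proof.

\begin{maintheorem}
In rank $37$ there is an integral unimodular lattice $\Lambda$ of
minimum four such that
\[
\Aut(\Lambda)\cong\AGL(1,13)\times C_6 .
\]
This lattice is $s$-extremal, has shadow minimum $13/4$ and kissing
number $35\,594$, and has a $4$-frame. Hence some Type~I self-dual
$\Z/4\Z$-code of length $37$ has minimum Euclidean weight $16$.
\end{maintheorem}

The proof in \cite{Kub} starts from a lattice of determinant
$16\cdot13^4$ attached to the Cayley table of $\Z/13\Z$. It finds the
short vectors of a dual lattice, classifies the $28$ unimodular
overlattices, and determines their orbits. Separate moment inequalities
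are needed for the shadow and for the automorphisms, and the frame is
checked by computer.

We write $\Lambda$ down directly, as a Kneser neighbor \cite{Kne} of a
lattice glued from $A_{12}^3$ and a vector $\kappa$ of norm $13$
(Proposition~\ref{prop:lattice}). We then list the vectors of $\Lambda$
whose squared distance from the line $\R\kappa$ is less than $42/13$
(Lemma~\ref{lem:key}). This list is the only short-vector computation.
It gives the minimum (Theorem~\ref{thm:min}), the shortest
characteristic vectors (Proposition~\ref{prop:shadow}) and the
automorphisms (Theorem~\ref{thm:aut}). For the frame, a symmetry of
order six and the integrality of $\Lambda$ reduce the $666$
orthogonality relations to two small matrices
(Appendix~\ref{app:frame}).

The construction is modeled on the holy constructions of the Leech
lattice by Conway and Sloane \cite{CS82}. These were explained uniformly
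by Borcherds \cite{Bor}, and are described as neighbors along a Weyl
vector by Chenevier and Lannes \cite{CL}. The lattice itself is
Kubischta's, and several ingredients come from \cite{Kub}: the vectors
$\kappa$ and $v_t$, the glue word $(1,3,9)$, the bound $42/13$, the idea
of recovering $\kappa$ by summing characteristic vectors, and the frame
vectors. The deductions of the kissing number and of the code are
standard, and are the same as there. No result of \cite{Kub} is assumed.

\subsection*{Computational reproducibility}
The frame was originally found by a computer search \cite{Kub}. Its
verification below, like every other step, can be carried out by hand.

\section{Neighbor Construction}

Represent $\F_{13}$ by the integers $-6,\dots,6$, and write $\delta_i$
for the indicator function of $i\in\F_{13}$. Congruences are modulo $13$
unless another modulus is shown. Let $V$ be the $37$-dimensional space
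of vectors
\[
x=(m;y_0,y_1,y_2),\qquad m\in\R,\quad y_k\colon\F_{13}\to\R,\quad
\sum_i y_k(i)=0,
\]
with the inner product
\[
(x,x')=\frac{mm'}{13}+\frac1{169}\sum_{k,i}y_k(i)\,y'_k(i).
\]
We call the $y_k$ the \emph{blocks} of $x$, read $k$ modulo $3$, and
write $x^2=(x,x)$ for the norm. The vector $\kappa=(13;0,0,0)$ satisfies
$(x,\kappa)=m$ and $\kappa^2=13$.

Let $P$ consist of the vectors with integer coordinates whose blocks are
arithmetic progressions modulo $13$ with a common \emph{slope} $b$,
\[
y_k(i)\equiv a_k+bi,
\]
and whose \emph{word} $(m;a_0,a_1,a_2)\in\F_{13}^4$ satisfies
\begin{equation}\label{eq:word}
a_0+3a_1+9a_2\equiv0,\qquad 4m+a_0+a_1+a_2\equiv0.
\end{equation}
The solutions of \eqref{eq:word} form the plane $W$ spanned by
$(0;1,3,9)$ and $(4;-1,-1,-1)$. Since $3^3\equiv1$, this plane is
invariant under cyclic shifts of the $a_k$.

Let $N\subset P$ be the sublattice of slope zero. For $x\in N$, take
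$|a_k|\le6$ and write $y_k=a_k+13z_k$. Then $z_k$ is integer-valued with
sum $-a_k$, and expanding the inner product gives
\begin{equation}\label{eq:ip}
(x,x')=\sum_k z_k\cdot z'_k+\frac1{13}\Bigl(mm'-\sum_k a_ka'_k\Bigr).
\end{equation}

\begin{lemma}\label{lem:N}
$N$ is integral and unimodular.
\end{lemma}
\begin{proof}
The equations \eqref{eq:word} say that $W$ is orthogonal to its own two
generators under the form $mm'-\sum a_ka'_k$. So $N$ is integral by
\eqref{eq:ip}. Taking words maps $N$ onto $W$. The kernel is
$\Z\kappa\perp A_{12}^3$, which has determinant $13^4$. Hence
$\det N=13^4/|W|^2=1$.
\end{proof}

Next we choose a vector of slope one and integral norm. Let $w\in P$
have $m=0$ and $y_k(i)=i$, except that
\[
y_0(\pm6)=y_1(\pm6)=\mp7,\qquad y_2(\pm5)=\mp8 .
\]
Since $\sum_{i=-6}^6i^2=182$, we have $w^2=(3\cdot182+130)/169=4$.
Define
\[
\Lambda=\{x\in P:(x,w)\in\Z\}.
\]

\begin{proposition}\label{prop:lattice}
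$\Lambda$ is an integral unimodular lattice, and $\kappa$ is a
characteristic vector of $\Lambda$. Moreover:
\begin{enumerate}
\item[(a)] a vector of $P$ of slope zero lies in $\Lambda$ if and only
if $\sum_{k,i}i\,z_k(i)\equiv0$;
\item[(b)] a vector of $P$ of nonzero slope lies in $\Lambda$ if and
only if its norm is an integer.
\end{enumerate}
\end{proposition}
\begin{proof}
For $x\in N$, the number $13(x,w)$ is an integer congruent to
$\sum i\,z_k(i)$. This proves (a). Since $P=N+\Z w$, it also shows that
$[P:\Lambda]=13=[P:N]$, so $\det\Lambda=1$. The lattice
$\Lambda=(\Lambda\cap N)+\Z w$ is integral by Lemma~\ref{lem:N} and its
definition.

If $x=n+bw$ with $n\in N$, then $x^2-2b(n,w)\in\Z$. As
$(n,w)\in\frac1{13}\Z$, this gives (b). Finally, $\kappa\in\Lambda$, and
every $x\in\Lambda$ satisfies
\[
169x^2=13m^2+\sum y_k(i)^2\equiv m+\sum y_k(i)=(x,\kappa)\pmod2.
\qedhere
\]
\end{proof}

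Call $t=(t_0,t_1,t_2)\in\F_{13}^3$ a \emph{cell} if $t_0+t_1+t_2=0$. For
each cell, $\Lambda$ contains by (a) the vector
\[
v_t=(4;\,13\delta_{t_0}-1,\,13\delta_{t_1}-1,\,13\delta_{t_2}-1),
\]
and \eqref{eq:ip} gives
\begin{equation}\label{eq:cells}
(v_t,v_{t'})=1+\#\{k:t_k=t'_k\}.
\end{equation}

\section{Extremality}

We measure the distance from $x$ to the line $\R\kappa$ by
\[
Q(x)=13x^2-(x,\kappa)^2=\frac1{13}\sum_{k,i}y_k(i)^2 .
\]
Thus $Q(x+\kappa)=Q(x)$ and $Q(v_t)=36$.

\begin{lemma}\label{lem:key}
If $x\in\Lambda$ and $Q(x)<42$, then $x\in\Z\kappa$ or
$x\in\pm v_t+\Z\kappa$ for some cell $t$.
\end{lemma}
\begin{proof}
If the slope is nonzero, each block runs through all residues modulo
$13$, so $Q(x)\ge3\cdot182/13=42$. Hence $x\in N$. Since $z_k$ is an
integer vector with sum $-a_k$, we have $z_k\cdot z_k=|a_k|+2n_k$ for an
integer $n_k\ge0$. By \eqref{eq:ip},
\[
Q(x)=\sum_k|a_k|\,(13-|a_k|)+26\sum_kn_k .
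\]
For $|a|=1,2,3$ the value of $|a|(13-|a|)$ is $12,22,30$, and for
$4\le|a|\le6$ it is larger. By \eqref{eq:word}, the number of nonzero
$a_k$ is not one, so there are three cases.

Suppose that all $a_k$ vanish. Then $m\equiv0$ and $\sum n_k\le1$. If
$\sum n_k=1$, one $z_k$ equals $\delta_i-\delta_j$ with $i\ne j$ and the
others vanish, contrary to Proposition~\ref{prop:lattice}(a). So
$x\in\Z\kappa$.

Suppose that exactly two are nonzero. After a cyclic shift they are
$a_0$ and $a_1$, and $Q(x)<42$ forces $|a_0|+|a_1|\le3$. Then
$0<|a_0+3a_1|\le7$, contrary to \eqref{eq:word}.

Suppose that all three are nonzero. Then $a_k=\pm1$ and $n_k=0$ for
every $k$. The congruence $\pm1\pm3\pm9\equiv0$ holds only when the
signs agree, so we may assume $a_k=-1$ after changing the sign of $x$.
Now $m\equiv4$ and $z_k=\delta_{t_k}$, and $t$ is a cell by
Proposition~\ref{prop:lattice}(a). Hence $x\in v_t+\Z\kappa$.
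\end{proof}

\begin{theorem}\label{thm:min}
$\Lambda$ has minimum four.
\end{theorem}
\begin{proof}
Let $x\in\Lambda$ be nonzero. If $Q(x)\ge42$, then $x^2\ge42/13>3$. If
$x\in\Z\kappa$, then $x^2\ge13$. Otherwise $Q(x)=36$ and $m\equiv\pm4$,
so $13x^2\ge36+16$. The vectors $v_t$ have norm four.
\end{proof}

The \emph{shadow} $S(\Lambda)$ is the set of vectors $d/2$ with $d$
characteristic, that is, with $d\in\kappa+2\Lambda$. An odd unimodular
lattice of rank $n$ is \emph{$s$-extremal} \cite{Gab} when eight times
its minimum plus four times its shadow minimum equals $n+8$.

\begin{proposition}\label{prop:shadow}
Every characteristic vector $d$ of $\Lambda$ has $d^2\ge13$, and
equality implies $|(d,\kappa)|\in\{1,5,13\}$. Thus the shadow minimum is
$13/4$, and $\Lambda$ is $s$-extremal.
\end{proposition}
\begin{proof}
Write $d=\kappa+2x$. Both $d^2$ and $(d,\kappa)$ are odd, and
\[
13d^2=4Q(x)+(d,\kappa)^2 .
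\]
By Lemma~\ref{lem:key}, $4Q(x)$ is $0$, $144$, or at least $168$. In the
first case $d$ is an odd multiple of $\kappa$. In the other two,
$d^2>11$. So always $d^2\ge13$. If $d^2=13$, then
$(d,\kappa)^2=169-4Q(x)$ is $169$, $25$ or $1$. Finally, $\kappa^2=13$
and $8\cdot4+13=37+8$.
\end{proof}

\begin{corollary}\label{cor:kissing}
The kissing number of $\Lambda$ is $35\,594$.
\end{corollary}
\begin{proof}
By \cite{CS98}, the theta series of an odd unimodular lattice of rank
$37$ and of its shadow have the forms
\[
\sum_{j=0}^4c_j\,\theta_3(q)^{37-8j}\Delta_8(q)^j,\qquad
\sum_{j=0}^4\frac{(-1)^jc_j}{16^j}\,
\theta_2(q)^{37-8j}\theta_4(q^2)^{8j},
\]
with the same constants $c_j$. Here $\theta_2=2q^{1/4}+\cdots$,
$\theta_3=1+2q+2q^4+\cdots$ and $\theta_4=1-2q+\cdots$ are the Jacobi
series, and $\Delta_8=q-8q^2+28q^3-64q^4+\cdots$. The shadow has no
vector of norm $5/4$, so $c_4=0$. The remaining four series begin as
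follows.
\[
\begin{array}{l|rrrrr}
&1&q&q^2&q^3&q^4\\ \hline
\theta_3^{37}&1&74&2664&62160&1056794\\
\theta_3^{29}\Delta_8&&1&50&1188&17800\\
\theta_3^{21}\Delta_8^2&&&1&26&288\\
\theta_3^{13}\Delta_8^3&&&&1&2
\end{array}
\]
Minimum four forces $c_0=1$, $c_1=-74$, $c_2=1036$ and $c_3=-1184$. The
last column then gives $35\,594$.
\end{proof}

\section{Automorphisms}

Let $H$ consist of the isometries of $V$ that fix $m$ and replace
$y_k(i)$ by
\[
y_{k+j}(\lambda i+3^k\tau),\qquad
j\in\Z/3\Z,\quad\lambda\in\F_{13}^\times,\quad\tau\in\F_{13}.
\]
If the coordinate $(k,i)$ is relabeled as $(k,3^{-k}i)$, the underlying
permutations become $(k,i)\mapsto(k+j,\,3^{-j}(\lambda i+\tau))$. So $H$
is a group isomorphic to $C_3\times\AGL(1,13)$.

Such a map multiplies the slope by $\lambda$, shifts the $a_k$
cyclically, and adds a multiple of $(0;1,3,9)$ to the word. It therefore
preserves the set of vectors in $P$ with nonzero slope and integral
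norm. This set generates $\Lambda$, by Proposition~\ref{prop:lattice}(b)
and the identity $x=(x+w)-w$. Hence $H\le\Aut(\Lambda)$.

Let $T\in H$ be the element with $(j,\lambda,\tau)=(0,1,1)$. It acts as
a $13$-cycle on each block, so the vectors it fixes are the multiples of
$\kappa$. The next proof is the summation argument of \cite{Kub}, with
Proposition~\ref{prop:shadow} supplying the positivity.

\begin{lemma}\label{lem:kappa}
If $g\in\Aut(\Lambda)$, then $g\kappa=\pm\kappa$.
\end{lemma}
\begin{proof}
For a characteristic vector $c$, let $u(c)$ be the sum of the
characteristic vectors $d$ of norm $13$ with $(c,d)\equiv1\pmod4$.
Clearly $g\,u(c)=u(gc)$. If $c=\kappa+2x$, then
$(c,d)\equiv(\kappa,d)+2x^2\pmod4$ for every such $d$, and $(\kappa,d)$
is odd. So $u(c)=\pm u(\kappa)$, and therefore
$g\,u(\kappa)=\pm u(\kappa)$.

By Proposition~\ref{prop:shadow}, each term of $u(\kappa)$ has inner
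product $1$, $5$ or $13$ with $\kappa$, and $\kappa$ is itself a term.
Thus $u(\kappa)\ne0$. Being fixed by $T$, it is a multiple of $\kappa$.
\end{proof}

\begin{theorem}\label{thm:aut}
$\Aut(\Lambda)=H\times\{\pm1\}\cong\AGL(1,13)\times C_6$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:kappa}, it is enough to show that an automorphism $g$
fixing $\kappa$ lies in $H$. By Lemma~\ref{lem:key}, the $v_t$ are the
only vectors of $\Lambda$ with $Q=36$ and $m=4$. So $g$ permutes the
cells.

Call the $39$ sets $\{t:t_k=i\}$ \emph{lines}. By \eqref{eq:cells}, two
distinct cells are collinear exactly when their vectors have inner
product two. A cell off a line is collinear with just two cells of that
line. Hence any $13$ pairwise collinear cells form a line: one of the
three lines through the first cell contains at least three of them, and
so contains them all. It follows that $g$ permutes the lines. It also
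respects their grouping by $k$, since distinct lines are disjoint
exactly when they have the same $k$.

The sum of the $v_t$ over the line $t_k=i$ has $m=52$, has block $k$
equal to $13(13\delta_i-1)$, and has its other blocks zero. These sums
span $V$. So $g$ replaces $y_k(i)$ by $y_{\pi(k)}(\varphi_k(i))$, for
some permutations $\pi$ of $\Z/3\Z$ and $\varphi_k$ of $\F_{13}$.

The blocks of $gw$ are congruent to the $\varphi_k$. Since $gw\in P$ has
$m=0$, this gives $\varphi_k(i)=\lambda i+3^k\tau$ for some $\lambda\ne0$
and $\tau$. After composing with an element of $H$, we may therefore
assume that $g$ only permutes the blocks. Now $Tw$ has word $(0;1,3,9)$,
while $(0;1,9,3)\notin W$. So $\pi$ is not a transposition, and $g\in H$.
\end{proof}

\section{The Code over $\Z/4\Z$}

A \emph{$4$-frame} of $\Lambda$ is an orthogonal basis of $V$ made of
vectors of $\Lambda$ of norm four. The following is proved in
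Appendix~\ref{app:frame}.

\begin{proposition}\label{prop:frame}
$\Lambda$ has a $4$-frame $e_1,\dots,e_{37}$ with $e_1=v_{(0,0,0)}$.
\end{proposition}

The \emph{Euclidean weight} of a word over $\Z/4\Z$ is the least squared
length of an integer lift. It is congruent modulo $8$ to the squared
length of any lift. A self-dual code is of \emph{Type~I} if some
Euclidean weight is not divisible by $8$.

\begin{corollary}\label{cor:code}
The words $\bigl((x,e_i)\bmod4\bigr)_i$, for $x\in\Lambda$, form a
Type~I self-dual code $\mathcal C$ of length $37$ and minimum Euclidean
weight $16$.
\end{corollary}
\begin{proof}
In the orthonormal basis $e_i/2$, the lattice $\Lambda$ contains
$2\Z^{37}$ and equals
\[
A_4(\mathcal C)=\tfrac12\{a\in\Z^{37}:a\bmod4\in\mathcal C\}.
\]
The dual of this lattice is $A_4(\mathcal C^\perp)$, so
$\mathcal C=\mathcal C^\perp$. By Theorem~\ref{thm:min}, nonzero words
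have weight at least $16$. The vector $v_{(0,1,-1)}$ has norm four and
inner product two with $e_1$, so it gives a nonzero word of weight $16$.
The word given by $\kappa$ has weight congruent to $52$ modulo $8$, so
$\mathcal C$ is of Type~I.
\end{proof}

This completes the proof of the main theorem.

\appendix
\section{Verification of the $4$-frame}\label{app:frame}

Let $C\in H$ move block $k$ to position $k+1$, and let $\sigma\in H$
replace $y_k(i)$ by $y_k(-i)$. These maps commute. Write
\[
x=x^++x^0+x^\omega
\]
for the orthogonal decomposition in which $x^+$ is fixed by $\sigma$,
the part $x^0$ is negated by $\sigma$ and fixed by $C$, and $x^\omega$
is negated by $\sigma$ and killed by $1+C+C^2$. We shall compute the
components $x^+$ and $x^\omega$ of the frame vectors. Integrality will
take care of $x^0$.

Put $f_1=v_{(0,0,0)}$ and
\[
\varepsilon_i=\bigl(-1;\;13(\delta_i+\delta_{-i})-2,\;0,\;
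\tfrac12(13\delta_0-1)\bigr)\in V,\qquad 1\le i\le6 .
\]
The identity \eqref{eq:ip} also holds for real $a_k$ and $z_k$. It shows
that the $18$ vectors $C^k\varepsilon_i$ have norm two, and that
together with $f_1$ they form an orthogonal basis of the fixed space of
$\sigma$. Coordinates in this basis are read from
\begin{equation}\label{eq:coords}
\begin{aligned}
13(x,f_1)&=4m+y_0(0)+y_1(0)+y_2(0),\\
13(x,C^k\varepsilon_i)&=y_k(i)+y_k(-i)-m+\tfrac12y_{k-1}(0).
\end{aligned}
\end{equation}

Define
\begin{gather*}
f_2=\varepsilon_1+\varepsilon_3,\qquad
f_3=\varepsilon_5-\varepsilon_6,\qquad f_4=w,\\
f_6=\bigl(0;\,13(\delta_1-\delta_3),\,13(\delta_4-\delta_2),\,0\bigr),
\end{gather*}
and let $f_5,f_7,f_8,f_9$ be as in Table~\ref{tab:frame}. Up to signs
and powers of $C$, these are the nine representatives of \cite{Kub} in
our coordinates.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{3pt}
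\caption{The blocks $y_k(i)$ of four frame vectors, with their first
coordinate $m$ and slope $b$.}\label{tab:frame}
$\begin{array}{cccc|rrrrrrrrrrrrr}
\hline
&m&b&k&-6&-5&-4&-3&-2&-1&0&1&2&3&4&5&6\\ \hline
f_5&0&2&0& 1&3&5&-6&-4&-2&0&2&4&6&-5&-3&-1\\
&&&1& 1&3&-8&7&-4&-2&0&2&4&-7&8&-3&-1\\
&&&2& 1&3&5&7&-4&-2&0&2&4&-7&-5&-3&-1\\ \hline
f_7&0&2&0& -6&-4&-2&0&2&4&-7&-5&10&-1&1&3&5\\
&&&1& -7&-5&-3&-1&1&3&5&7&-4&-2&0&2&4\\
&&&2& 3&5&-6&-4&-2&0&2&4&6&-5&-3&-1&1\\ \hline
f_8&0&5&0& 5&10&2&-6&-1&4&-4&1&-7&-2&3&-5&0\\
&&&1& -3&2&-6&-1&4&-4&1&6&-2&3&-5&0&5\\
&&&2& -1&4&-4&1&-7&-2&3&-5&0&5&-3&2&7\\ \hline
f_9&2&1&0& 3&4&-8&6&-6&8&-4&-3&-2&-1&0&1&2\\
&&&1& -4&-3&-2&-1&0&1&2&3&4&5&6&-6&-5\\
&&&2& 1&2&3&4&5&6&-6&-5&-4&-3&-2&-1&0\\ \hline
\end{array}$
\end{table}

All nine vectors lie in $P$ and have norm four; in the table, the $a_k$
are the entries in column $i=0$. They lie in $\Lambda$ by
Proposition~\ref{prop:lattice}: use (a) for $f_1,f_2,f_3,f_6$ and (b)
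for the others. The map $\sigma$ fixes $f_1,f_2,f_3$ and negates
$f_4,f_5$.

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
We show that the $37$ vectors
\[
f_1,\qquad C^kf_n\quad(2\le n\le9),\qquad \sigma C^kf_n\quad(6\le n\le9)
\]
are mutually orthogonal.

\smallskip\noindent
\emph{1. The components $f_n^+$.}
By \eqref{eq:coords}, the vectors $f_6,\dots,f_9$ are orthogonal to
$f_1$, and their inner products with
$C^k\varepsilon_1,\dots,C^k\varepsilon_6$ are as follows.
{\small\[
\begin{array}{c|ccc}
&k=0&k=1&k=2\\ \hline
f_6&(1,0,-1,0,0,0)&(0,-1,0,1,0,0)&0\\
f_7&(0,1,0,0,0,0)&\frac12(1,-1,-1,-1,-1,-1)&\frac12(1,1,-1,-1,1,1)\\[2pt]
f_8&\frac12(1,-1,-1,1,1,1)&(0,0,0,-1,0,0)&\frac12(-1,-1,1,-1,1,1)\\[2pt]
f_9&(0,-1,0,-1,0,0)&(0,0,0,0,-1,-1)&0
\end{array}
\]}%
These are the coefficients of $2f_n^+$ in the basis $C^k\varepsilon_i$.
Put
\[
p_\pm=\varepsilon_1-\varepsilon_3\pm C(\varepsilon_2-\varepsilon_4),
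\qquad
r_\pm=\varepsilon_2+\varepsilon_4\pm C(\varepsilon_5+\varepsilon_6).
\]
The $19$ vectors $f_1$, $C^kf_2$, $C^kf_3$, $C^kp_\pm$, $C^kr_\pm$ are
mutually orthogonal, and $p_\pm,r_\pm$ have norm eight. With
$\alpha=C+C^2$, $\beta=1-C$ and $\beta^*=1-C^2$, the coefficients above
say that
\[
2f_6^+=p_-,\qquad 2f_9^+=-r_+,\qquad
\begin{pmatrix}2f_7^+\\2f_8^+\end{pmatrix}
=\frac12\begin{pmatrix}\alpha&\beta\\ \beta^*&-\alpha\end{pmatrix}
\begin{pmatrix}p_+\\ r_-\end{pmatrix}.
\]
Regard $\alpha$ and $\beta$ as commuting $3\times3$ circulant matrices.
Since $\alpha$ is symmetric and $\alpha^2+\beta\beta^*=4$, the displayed
matrix, including its factor $\frac12$, is orthogonal. Hence $f_1$ and
the $C^kf_n^+$, for $n=2,3,6,7,8,9$, are mutually orthogonal, and
$(f_n^+)^2=2$ for $n\ge6$.

\smallskip\noindent
\emph{2. The components $f_n^\omega$.}
Let $\omega$ be a primitive complex cube root of unity, and define
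$\hat x\in\mathbb C^6$ by
\[
\hat x_i=\frac1{13}\sum_k\omega^k\bigl(y_k(i)-y_k(-i)\bigr),
\qquad1\le i\le6 .
\]
Then $C$ and $\sigma$ multiply $\hat x$ by $\omega$ and $-1$,
respectively. Parseval's identity on $\Z/3\Z$ gives
$(x^\omega,x'^\omega)=\frac13\operatorname{Re}
\langle\hat x,\hat x'\rangle$
for the standard Hermitian product. Using $1+\omega+\omega^2=0$, we find
\[
\begin{aligned}
\hat f_4&=2\omega^2(0,0,0,0,-1,1),&\qquad
\hat f_5&=2(0,0,1,\omega,0,0),\\
\hat f_6&=(1,-\omega,-1,\omega,0,0),&
\hat f_9&=\omega(1,-\omega,1,-\omega,0,0),\\
\hat f_7&=-(1,\omega,0,0,\omega^2,\omega^2),&
\hat f_8&=\omega(1,\omega,0,0,-\omega^2,-\omega^2).
\end{aligned}
\]
These six vectors are mutually orthogonal. Because $f_n^2=4$, the norms
of $f_n^+,f_n^0,f_n^\omega$ are therefore
\[
4,\,0,\,0\quad(n\le3),\qquad
0,\,\tfrac43,\,\tfrac83\quad(n=4,5),\qquad
2,\,\tfrac23,\,\tfrac43\quad(n\ge6).
\]

\smallskip\noindent
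\emph{3. Integrality.}
First consider two vectors arising from the same $f_n$, with $n\ge2$.
By Step~1 and the norms just listed,
\[
(f_n,C^{\pm1}f_n)=-(f_n,\sigma C^{\pm1}f_n)
=(f_n^0)^2-\tfrac12(f_n^\omega)^2=0 .
\]
For $n\ge6$ we also have $(f_n,\sigma f_n)=2-\frac23-\frac43=0$.

Now let $f$ and $f'$ arise from different representatives. By Steps~1
and~2, the integer $(f,f')$ equals $(f^0,f'^0)$. Unless the
representatives are $f_4$ and $f_5$, the Cauchy--Schwarz inequality
gives $(f,f')^2\le\frac43\cdot\frac23<1$, so $(f,f')=0$. For $f_4$ and
$f_5$ it gives $|(f,f')|\le\frac43$. In that case both vectors are
negated by $\sigma$, so
\[
169(f,f')=2\sum_k\sum_{i=1}^6y_k(i)\,y'_k(i)
\]
is even, and again $(f,f')=0$.
\end{proof}

\end{document}
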